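\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{rem}{\textsc{Remark}}

\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\Ba}{\bar{\mathcal{B}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ac}{\textrm{!`}}
\newcommand{\sq}{\mathbin{\square}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the Koszul criterion for properads and PROPs}
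\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note proves the Koszul criterion for properads and PROPs using only mapping cones and finite filtrations.

Koszul duality goes back to S.~Priddy \cite{Priddy} for associative algebras and to V.~Ginzburg and M.~M.~Kapranov \cite{GK} for operads. B.~Vallette \cite{V1,V2} carried it over to operations with several outputs. His main result tests, on one small complex, whether the cobar construction of the Koszul dual is a resolution.

\begin{thmintro}[Koszul criterion]
Let $\Po$ be a connected weight-graded dg properad over a field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item[$(1)$] The inclusion $\Po^{\ac}\to\Ba(\Po)$ is a quasi-isomorphism.
\item[$(2)$] The Koszul complex $\Po^{\ac}\boxtimes_c\Po$ is acyclic in positive weights.
\item[$(2')$] The Koszul complex $\Po\boxtimes_c\Po^{\ac}$ is acyclic in positive weights.
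\item[$(3)$] The morphism $\Ba^c(\Po^{\ac})\to\Po$ is a quasi-isomorphism.
\end{enumerate}
The same holds, with $\boxtimes$ in place of $\boxtimes_c$, for the PROP generated by $\Po$, and thus for every differential quadratic PROP.
\end{thmintro}

The proof in \cite{V1} follows the method of B.~Fresse \cite{Fresse}. It rests on the bar-cobar resolution and on three comparison lemmas, for modules, comodules and quasi-free properads, which are obtained from spectral sequences by induction on the weight. The shortest proof known to us is that of R.~Stoll \cite[\S3.6]{Stoll}, modelled on \cite{LV}. It treats general twisting morphisms. It still uses a comparison lemma proved by spectral sequences, and it quotes from \cite{V2} the acyclicity of the augmented bar and cobar constructions.

These comparison lemmas are needed because $\boxtimes_c$ is additive in neither variable, so that one cannot take the cone of a morphism of modules. The obstacle disappears if disconnected graphs are allowed. A properad then becomes an associative algebra over the group algebras of the symmetric groups, and its Koszul complex becomes an ordinary twisted tensor product (Section~1). Two observations finish the proof.
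\begin{itemize}
\item Once the terms that change the number of vertices are dropped, the augmented bar and cobar constructions carry the cone of an identity map at an extremal vertex of each graph. So they are acyclic (Section~2).
\item Twisted tensoring with a connected algebra or coalgebra does not change the homology of lowest weight (Section~3).
\end{itemize}
By the first, twisted tensoring turns the cones of the maps in $(1)$ and $(3)$ into the Koszul complex, up to quasi-isomorphism and shift. By the second, all three have the same lowest homology (Section~4). The comparison lemmas, their spectral sequences and the explicit contracting homotopies all disappear, and the bar-cobar resolution becomes a corollary.

Several ingredients are borrowed. Viewing an operad as a linear category in order to study its Koszulness is an idea of \cite[4.1.14]{GK}. The isomorphism \eqref{monoidal} is found in J.~Leray \cite{Leray} and in E.~Hoffbeck, J.~Leray and B.~Vallette \cite[\S1]{HLV}, where it serves to define $\infty$-morphisms. Comparing the Koszul complex with the two augmented constructions is the classical plan (\emph{cf.} \cite[Chapter~2]{LV}), and the filtration by the number of vertices comes from \cite{V1}. Lemma~\ref{nakayama} is a form of the graded Nakayama lemma. Our contribution is to combine these through cones. No result of these works is used in the proofs below.

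\section*{Conventions}

The field $k$ has characteristic zero. Differentials have degree $-1$, the suspension is written $s$, and the Koszul sign rule is in force. An \emph{$\Sy$-bimodule} is a family of complexes $M(m,n)$ with commuting actions of $\Sy_m$ and $\Sy_n$, together with a decomposition $M=\bigoplus_{w\ge0}M^{(w)}$ by \emph{weight}. All maps preserve the weight, and $\overline M$ is the part of positive weight. A (co)properad is \emph{connected} if its part of weight zero is the unit $I$. No finiteness or boundedness is assumed.

We use the theorems of K\"unneth and Maschke in the following form.
\begin{quote}
(K) Homology commutes with direct sums, tensor products over $k$, and coinvariants of finite groups.
\end{quote}

\section{Properads as associative algebras}

We first replace $\boxtimes_c$ by a bilinear product.

\subsection{The product $\square$}
Put
$$(M\sq N)(m,n)=\bigoplus_{r\ge0}M(m,r)\otimes_{\Sy_r}N(r,n).$$
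This product is associative and bilinear. Its unit $R$ has $R(n,n)=k[\Sy_n]$ in weight zero and is zero elsewhere. By (K), $H(M\sq N)=H(M)\sq H(N)$. From now on, (co)algebras and (co)modules are differential graded and taken with respect to $\square$.

\subsection{Graphs and cuts}
A \emph{graph} is finite, directed from top to bottom, has no directed cycle, and has numbered inputs and outputs. It may be empty or disconnected, and it may contain \emph{strands}, that is, edges which meet no vertex. A vertex is a \emph{source} if no edge reaches it from another vertex; \emph{sinks} are defined dually. A graph with at least one vertex has a source and a sink. A \emph{layer} is a graph in which no edge joins two vertices.

For $V$ concentrated in positive weights, let
$$\G(V)=\bigoplus_{\Gamma}\Big(\bigotimes_{v\in\Gamma}V(v)\Big)_{\Aut\Gamma},$$
where $\Gamma$ runs over isomorphism classes of graphs and $V(v)=V(\mathrm{Out}(v),\mathrm{In}(v))$. A graph of weight $w$ has at most $w$ vertices. The connected graphs span the free properad $\F(V)$, and the layers span a summand $\La(V)$.

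Let $\Ss$ be the free commutative monoid functor for horizontal concatenation. Thus $\Ss(\F(V))=\G(V)$ and $\Ss(I\oplus V)=\La(V)$. (Unlike \cite{V1}, we keep the empty graph; this only affects weight zero.) By (K), $\Ss$ commutes with homology. Moreover $M$ is a natural summand of $\Ss(M)$. Hence:
\begin{quote}
(S) A map $\varphi$ is a quasi-isomorphism if and only if $\Ss(\varphi)$ is one, and $M$ is acyclic in positive weights if and only if $\Ss(M)$ is.
\end{quote}

\begin{dei}[Cut]
A \emph{cut} of a graph divides its vertices into a \emph{lower} and an \emph{upper} set, possibly empty, with no edge going from a lower vertex to an upper one.
\end{dei}

\begin{lem}\label{cuts}
The product $\G(V)\sq\G(W)$ is the sum, over graphs with a cut, of the labellings of the lower vertices by $V$ and the upper ones by $W$, modulo isomorphism.
\end{lem}

\begin{proof}
Stacking two graphs gives a graph with a cut. For the inverse map, sever the $r$ edges which start at an input or an upper vertex and end at an output or a lower vertex, and number them. The tensor product over $\Sy_r$ makes the numbering irrelevant.
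\end{proof}

In particular $\La(V)\sq\La(W)$ is spanned by two-level graphs. Its connected part is $(I\oplus V)\boxtimes_c(I\oplus W)$, with the vertices labelled by $I$ drawn as bare edges. Decomposition into components therefore gives, for $\Qo=I\oplus V$ and $\Po=I\oplus W$,
\begin{equation}\label{monoidal}
\Ss(\Qo)\sq\Ss(\Po)=\Ss(\Qo\boxtimes_c\Po)=\Qo\boxtimes\Po.
\end{equation}
This identification respects associativity, since triple products on both sides are spanned by three-level graphs.

So a connected properad $\Po$ gives an algebra $A=\Ss(\Po)=\La(\oP)$, whose product $\mu$ stacks two layers and composes each connected component. A connected coproperad $\Co$ gives a coalgebra $D=\Ss(\Co)=\La(\oC)$, whose coproduct $\Delta$ acts on each vertex of a layer separately. By the counit axiom, $\Delta$ treats a vertex $c$ in one of three ways: it puts $c$ whole in the lower layer, puts it whole in the upper layer, or splits it into connected graphs with vertices in both layers. We write $\Delta_{(1,1)}(c)$ for the terms with exactly one vertex in each layer.

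\subsection{Twisted tensor products}
Maps from a coalgebra to an algebra have the associative product $\varphi\star\psi=\mu(\varphi\sq\psi)\Delta$ and the derivation $\partial\varphi=d\varphi-(-1)^{|\varphi|}\varphi d$.

\begin{dei}[Twisted tensor product, after E.~H.~Brown \cite{Brown}]
A \emph{twisting cochain} is such a map $\tau$ of degree $-1$, zero in weight zero, with $\partial\tau+\tau\star\tau=0$. Given a right comodule $M$ and a left module $N$, we write $M\sq_\tau N$ for $M\sq N$ with the differential $d+d_\tau$, where
$$d_\tau=(1\sq\mu_N)(1\sq\tau\sq1)(\Delta_M\sq1).$$
\end{dei}

Associativity and coassociativity give $(d+d_\tau)^2=d_{\partial\tau+\tau\star\tau}=0$. The map $d_\tau$ strictly lowers the weight of the factor $M$. It commutes, in the graded sense, with (co)module maps of any degree. Hence $\square_\tau$ commutes with mapping cones in each variable.

\section{Bar and cobar constructions}

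We recall the two constructions of \cite{V1}, with disconnected graphs allowed, and show that their augmented versions are acyclic. The objects $\Po$, $\Co$, $A$, $D$ are as above.

\subsection{Definitions}
Two vertices are \emph{adjacent} if they are joined by an edge and by no directed path through a third vertex.

\begin{dei}[Bar construction]
Let $B=\G(s\oP)$, with the coproduct which sums over all cuts. Its differential is the internal one plus $d_\theta$, which sums over adjacent pairs and merges a lower vertex $sq$ and an upper vertex $sp$ into $(-1)^{|q|}s\mu(q,p)$. The connected part is the coproperad $\Ba(\Po)$, and $B=\Ss(\Ba(\Po))$.
\end{dei}

The map $d_\theta$ is a coderivation, because the cuts of a merged graph are the cuts which do not separate the pair.

\begin{dei}[Cobar construction]
Let $\Omega=\G(s^{-1}\oC)$, with stacking as product. Its differential is the internal one plus the derivation $d_{\theta'}$, which replaces each vertex $s^{-1}c$ in turn by $-(s^{-1}\otimes s^{-1})\Delta_{(1,1)}(c)$. The connected part is the properad $\Ba^c(\Co)$, and $\Omega=\Ss(\Ba^c(\Co))$.
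\end{dei}

Define $\pi:B\to A$ and $\iota:D\to\Omega$ as follows. On a graph with exactly one vertex, and any number of strands, they desuspend the label. On all other graphs they vanish.

\begin{lem}\label{universal}
The maps $\pi$ and $\iota$ are twisting cochains.
\end{lem}

\begin{proof}
Let $\tau$ be either map. Both $\partial\tau$ and $\tau\star\tau$ vanish on graphs with no vertex or more than two. The internal differentials contribute nothing, since they anticommute with desuspension. On two vertices not joined by an edge, $\partial\tau$ is zero, and $\tau\star\tau$ has two terms, according to which vertex is the lower one. They cancel because $\tau$ is odd. What remains is $\pi d_\theta=-\pi\star\pi$ on two joined vertices, and $d_{\theta'}\iota=-\iota\star\iota$ on one vertex. These are the definitions of $d_\theta$ and $d_{\theta'}$.
\end{proof}

\begin{rem}
The statement of the criterion presupposes that $d^2=0$ on $B$ and $\Omega$. This also follows from the computation above, which did not use it. Indeed $d^2\tau-\tau d^2=\partial^2\tau=-\partial(\tau\star\tau)=0$. So the derivation $d^2$ of $\Omega$ kills the generators, and the coderivation $d^2$ of $B$ satisfies $\pi d^2=0$. If $x\in B$ had least weight with $d^2x\neq0$, then $d^2x$ would be primitive. Cutting and regluing multiplies a graph by its number of cuts, so a primitive element involves only graphs with exactly two cuts, that is, with one vertex. On these $\pi$ is injective, a contradiction.
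\end{rem}

\subsection{Acyclicity of the augmented constructions}

\begin{pro}\label{acyclic}
The complexes $B\sq_\pi A$ and $D\sq_\iota\Omega$ are acyclic in positive weights.
\end{pro}

\begin{proof}
A cut whose upper part is a layer is the same thing as an arbitrary set of sources. By Lemma~\ref{cuts},
$$B\sq A=\bigoplus_\Gamma\Big(\bigotimes_{v\text{ source}}(s\oP\oplus\oP)(v)\ \otimes\bigotimes_{\text{other }v}s\oP(v)\Big)_{\Aut\Gamma}.$$
Filter by the number of vertices; this filtration is finite in each weight. The map $d_\theta$ lowers that number. The map $d_\pi$ desuspends a source $v$ of the lower graph and merges it with all the upper vertices joined to it. It lowers the number of vertices unless there are none to merge with, that is, unless $v$ is a source of $\Gamma$.

The associated graded complex is thus the displayed sum of tensor products of complexes, where $s\oP\oplus\oP$ has the differential $sp\mapsto p-s\,dp$, $p\mapsto dp$. This factor is the cone of the identity of $\oP$, so it is acyclic. In positive weight every $\Gamma$ has a source, and (K) shows that every summand is acyclic.

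In the same way,
$$D\sq\Omega=\bigoplus_\Gamma\Big(\bigotimes_{v\text{ sink}}(\oC\oplus s^{-1}\oC)(v)\ \otimes\bigotimes_{\text{other }v}s^{-1}\oC(v)\Big)_{\Aut\Gamma}.$$
Here $d_{\theta'}$ raises the number of vertices. So does $d_\iota$, except for the terms which move a lower vertex whole across the cut, sending $c$ to $s^{-1}c$. In the associated graded complex, each sink therefore carries the cone of the identity of $s^{-1}\oC$, and we conclude as before.
\end{proof}

\section{The lowest weight lemma}

The following lemma takes the place of all the comparison lemmas.

\begin{dei}[Leading homology]
Let $\lead(M)$ be $H(M)^{(w)}$, placed in weight $w$, for the least $w$ such that this is nonzero. If $M$ is acyclic, let $\lead(M)=0$.
\end{dei}

\begin{lem}\label{nakayama}
If $M^{(0)}=R$, then $\lead(M\sq_\tau N)\cong\lead(N)$. If $N^{(0)}=R$, then $\lead(M\sq_\tau N)\cong\lead(M)$.
\end{lem}

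\begin{proof}
Filter $(M\sq_\tau N)^{(w)}$ by the weight of the factor $M$. The quotients are the untwisted complexes $M^{(i)}\sq N^{(w-i)}$ for $0\le i\le w$. Suppose that $M^{(0)}=R$ and that $N$ is acyclic in weights less than $w$. By (K), the quotients with $i>0$ are acyclic, so $H(M\sq_\tau N)^{(w)}\cong H(N)^{(w)}$. This applies to every $w$ up to and including the first weight in which $N$ has homology, which proves the first claim. For the second, exchange the roles of $M$ and $N$; the surviving quotient is then $i=w$.
\end{proof}

\section{Koszul duality}

We now define the objects in the criterion and prove it, first for properads and then for PROPs.

\subsection{Koszul dual}

\begin{dei}[Koszul dual]
The \emph{Koszul dual} $\Po^{\ac}$ is the kernel of $d_\theta$ on $\F(s\Po^{(1)})\subset\Ba(\Po)$.
\end{dei}

It is a connected dg sub-coproperad. To see this, grade $B$ by the weight minus the number of vertices. This grading is nonnegative, $\Delta$ preserves it, and $d_\theta$ raises it by one. Writing $H^0$ for the $d_\theta$-homology in degree zero, we have $\Po^{\ac}=H^0(\Ba(\Po))$. By (K), $H^0(B)=\Ss(\Po^{\ac})$ and $H^0(B\sq B)=H^0(B)\sq H^0(B)$. Hence $\Delta$ restricts to $\Ss(\Po^{\ac})$, and to its connected part. So does the internal differential, which anticommutes with $d_\theta$.

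\subsection{Koszul complex}
It costs nothing to consider any morphism $g:\Co\to\Ba(\Po)$ from a connected coproperad. Put $\hat g=\Ss(g):D\to B$ and $\kappa=\pi\hat g:D\to A$. Then $\kappa$ is a twisting cochain. It vanishes except on layers with one vertex, where it applies a map $\oC\to\oP$ to the label.

Let $f:\Ba^c(\Co)\to\Po$ be the morphism of properads given by $f(s^{-1}c)=\kappa(c)$, and put $\hat f=\Ss(f):\Omega\to A$. Then $\hat f\iota=\kappa$. The morphism $\hat f$ commutes with the differentials, since on generators
$$\hat fd\iota=-\kappa d-\kappa\star\kappa=d\kappa=d\hat f\iota.$$

\begin{dei}[Koszul complex]
Let $K=D\sq_\kappa A$. Its connected part, with the induced differential, is the \emph{Koszul complex} $\Co\boxtimes_c\Po$.
\end{dei}

The differential acts on one component at a time, so \eqref{monoidal} gives $K=\Ss(\Co\boxtimes_c\Po)$ as complexes. For $\Co=\Po^{\ac}$ and $g$ the inclusion, $d_\kappa$ detaches one top vertex from an element of $\Po^{\ac}$, desuspends it, and composes it in $\Po$. This is the differential of \cite{V1}, and $f$ is the morphism in $(3)$.

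\subsection{Koszul criterion}

\begin{thm}\label{main}
There are isomorphisms
$$\lead(\cone\hat g)\cong s\lead(\overline K)\qquad\text{and}\qquad\lead(\cone\hat f)\cong\lead(\overline K).$$
\end{thm}

\begin{proof}
Regard $\hat g$ as a map of right $B$-comodules and $\hat f$ as a map of left $\Omega$-modules. Since $\pi\hat g=\kappa=\hat f\iota$, both $D\sq_\pi A$ and $D\sq_\iota A$ are equal to $K$. Twisted products commute with cones, so
\begin{align*}
(\cone\hat g)\sq_\pi A&\cong\cone\big(K\to B\sq_\pi A\big),\\
D\sq_\iota(\cone\hat f)&\cong\cone\big(D\sq_\iota\Omega\to K\big).
\end{align*}
In weight zero, the two maps on the right are the identity of $R$. By Proposition~\ref{acyclic}, their cones therefore have the homology of $s\overline K$ and of $\overline K$ respectively. Apply Lemma~\ref{nakayama} to the left-hand sides.
\end{proof}

\begin{proof}[Proof of the Koszul criterion for properads]
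By Theorem~\ref{main}, the complexes $\cone\hat g$, $\overline K$ and $\cone\hat f$ are acyclic as soon as one of them is. By (S), the same holds for $\cone g$, $\overline{\Co\boxtimes_c\Po}$ and $\cone f$. With $\Co=\Po^{\ac}$, this is $(1)\Leftrightarrow(2)\Leftrightarrow(3)$.

For $(2')$, use the mirror twisted product of a right module and a left comodule, whose differential is $d-(\mu\sq1)(1\sq\tau\sq1)(1\sq\Delta)$. The complex $\Po\boxtimes_c\Po^{\ac}$ is the connected part of $A\sq_\kappa D$. The proofs of Proposition~\ref{acyclic}, Lemma~\ref{nakayama} and Theorem~\ref{main} apply with left and right, upper and lower, sources and sinks exchanged. The maps $\hat g$ and $\hat f$ do not change, so $(1)\Leftrightarrow(2')$.
\end{proof}

\begin{cor}[Bar-cobar resolution]
The morphism $\Ba^c(\Ba(\Po))\to\Po$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Take $g$ to be the identity of $\Ba(\Po)$ in Theorem~\ref{main}, and use (S).
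\end{proof}

\subsection{The case of PROPs}
The PROP generated by $\Po$ is $A=\Ss(\Po)$. A quadratic PROP has connected relations by definition, so it is the PROP generated by the quadratic properad with the same presentation. The constructions attached to $\Ss(\Po)$ are obtained by applying $\Ss$ to those of $\Po$. For $\Co=\Po^{\ac}$, its dual coPROP is $D$, its bar construction is $B$, the cobar construction of its dual is $\Omega$, and its Koszul complexes are $D\sq_\kappa A=\Po^{\ac}\boxtimes\Po$ and $A\sq_\kappa D=\Po\boxtimes\Po^{\ac}$.

\begin{proof}[Proof of the Koszul criterion for PROPs]
The four conditions say that $\cone\hat g$, $\overline K$, its mirror image, and $\cone\hat f$ are acyclic. Their equivalence is Theorem~\ref{main} together with its mirror version.
\end{proof}

\begin{rem}
Here the vertices are labelled by the connected operations $\Po$, and the scope is that of the published version \cite{V2}. The thesis \cite{V1} also words the criterion for any PROP $\Qo$ with $\Qo^{(0)}=R$, and its definitions can be read as labelling vertices by all of $\overline\Qo$. In that reading, apply the criterion to the connected properad $\mathcal U=I\oplus\overline\Qo$. It shows that $(1)$, $(2)$ and $(2')$ are still equivalent, and that they hold exactly when $\Ba^c(\mathcal U^{\ac})\to\Qo$ is a quasi-isomorphism in positive weights.

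One cannot replace the source of this last map by $\Ss(\Ba^c(\mathcal U^{\ac}))$. Suppose that $\Qo$ has zero differential, vanishes in weights $\ge2$, and has an element $x\ne0$ of weight one. Then $(1)$ holds, because $d_\theta=0$. But a vertex labelled $x$ beside a strand and a single vertex labelled $x\otimes\mathrm{id}$ are distinct homology classes with the same image in $\Qo$. So condition $(3)$ for PROPs has to be understood as above.
\end{rem}

\end{document}
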